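\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}

\begin{document}
\title[A short proof of the removal lemma on the circle]{A short proof of the removal lemma for linear configurations in the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Candela--Sisask removal lemma for linear systems on the circle directly from the finite hypergraph removal lemma, without any linear algebra. The constants depend only on the number of variables, and the proof extends to all compact abelian groups.
\end{abstract}
\maketitle

\section{Introduction}
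An arithmetic removal lemma says that a set with few solutions to a linear system is close to a set with none. For instance, a subset of $\Z/N\Z$ in which $x+y=z$ has $o(N^2)$ solutions differs from a sum-free set by $o(N)$ elements. Green \cite{Green} introduced such statements and proved them for one equation in a finite abelian group. Systems over finite fields were treated by Shapira \cite{Shapira} and by Kr\'al', Serra and Vena \cite{KSV2}, and systems over finite abelian groups in \cite{KSV3} and, in full generality, by Vena \cite{Vena}.

These results on systems all rest on the hypergraph removal lemma of Gowers \cite{Gowers} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS}. Call a subset of a product $V_0\times\cdots\times V_m$ an \emph{$i$-cylinder} if membership in it does not depend on the entry in $V_i$, and write $[m]=\{1,\ldots,m\}$. We use the following form of the lemma, which is \cite[Theorem 1.13]{Tao} for the hypergraph with edges $\{0,\ldots,m\}\setminus\{i\}$, $i\in[m]$.

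\begin{theorem}\label{HRL}
For each $m\geq 1$ and $\epsilon>0$ there is $\eta=\eta(m,\epsilon)>0$ with the following property. Let $V=V_0\times\cdots\times V_m$ be a product of non-empty finite sets, and for $i\in[m]$ let $B_i\subset V$ be an $i$-cylinder. If $|\bigcap_i B_i|\leq\eta|V|$, then there are $i$-cylinders $R_i$, $i\in[m]$, with $|R_i|\leq\epsilon|V|$ and $\bigcap_i B_i\subset\bigcup_i R_i$.
\end{theorem}

Candela and Sisask \cite[Theorem 1.2]{CS} proved a removal lemma on the circle $\T=\R/\Z$. The purpose of this note is to give a simpler proof of their theorem, using only Theorem \ref{HRL} and standard facts about compact groups.

Some notation is needed for the statement. Compact groups are assumed Hausdorff, and $\mu_G$ is the regular Haar probability measure on such a group $G$. For an integer matrix $L$ with $m$ columns, let $\ker_\T L=\{x\in\T^m:Lx=0\}$. Following \cite{CS}, we measure the solutions lying in Borel sets $A_1,\ldots,A_m\subset\T$ by
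\[
S_L(A_1,\ldots,A_m)=\mu_{\ker_\T L}\big((A_1\times\cdots\times A_m)\cap\ker_\T L\big).
\]

\begin{theorem}\label{main}
For each $m\geq1$ and $\epsilon>0$ there is $\delta=\delta(m,\epsilon)>0$ with the following property. Let $L$ be an integer matrix with $m$ columns, and let $A_1,\ldots,A_m\subset\T$ be Borel sets with $S_L(A_1,\ldots,A_m)\leq\delta$. Then there are Borel sets $E_1,\ldots,E_m\subset\T$, each of measure at most $\epsilon$, such that $\prod_i(A_i\setminus E_i)$ is disjoint from $\ker_\T L$.
\end{theorem}

This is somewhat stronger than the statement in \cite{CS}, where $\delta$ depends on the entries of $L$. The proof there starts from the removal lemma over finite fields. It writes $S_L$ as a weighted sum of shifted solution counts modulo a large prime, and bounds the weights from below by comparing Haar measure on $\ker_\T L$ with Lebesgue measure on sections of a cube.

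A second proof comes from the work of Candela, Szegedy and Vena \cite{CSV}, which is the closest to ours. They treat all compact abelian groups, for full-rank matrices whose maximal minors are coprime; the theorem of \cite{CS} follows on splitting $\ker_\T L$ into its connected components. Their plan, which goes back to \cite{KSV1,Szegedy}, is to represent the system by a hypergraph, remove edges, and then make the removed set symmetric. We follow the same plan.

The saving is in the representation, which in \cite{CSV,KSV2} is the result of a substantial matrix construction. Here it is a one-line definition: the vertex classes are the group of all solutions and, for each $i$, the subgroup of solutions with $x_i=0$. I have not found this choice in the literature. As it makes no reference to the matrix, it also gives the following.

\begin{theorem}\label{general}
Let $G_1,\ldots,G_m$ be compact abelian groups, let $K$ be a closed subgroup of $\prod_i G_i$, and let $\epsilon>0$. Suppose that Borel sets $A_i\subset G_i$ satisfy $\mu_K(K\cap\prod_i A_i)\leq\delta(m,\epsilon)$. Then there are Borel sets $E_i\subset G_i$ with $\mu_{G_i}(E_i)\leq\epsilon$ such that $\prod_i(A_i\setminus E_i)$ is disjoint from $K$.
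\end{theorem}

In both theorems we take $\delta(m,\epsilon)=\frac12\eta\big(m,\frac{\epsilon}{2m}\big)$. For finite groups, Theorem \ref{general} is due to Vena \cite[Theorem 4]{Vena}, apart from the value of the constant. Candela and Sisask asked whether their result holds in all compact abelian groups with $\delta$ independent of the group \cite[Section 5]{CS}. Theorem \ref{general} shows that it does, without the condition on minors imposed in \cite{CSV}. The usual Szemer\'edi-type consequence is equally uniform.

\begin{corollary}\label{szem}
Let $G$ be a compact abelian group and let $K\leq G^m$ be a closed subgroup containing all constant vectors. If $A\subset G$ is Borel and $\mu_G(A)\geq\alpha>0$, then $\mu_K(K\cap A^m)>\delta\big(m,\frac{\alpha}{2m}\big)$.
\end{corollary}

The note is arranged as follows. Section \ref{section:closed} passes from finite sets to closed sets in Theorem \ref{HRL}. Section \ref{section:cover} gives the representation and the symmetrization. Section \ref{section:proofs} combines these to prove Theorem \ref{main}, and then adds the one further step needed for Theorem \ref{general}. Section \ref{section:remarks} comments on the argument.

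\section{Hypergraph removal for closed sets}\label{section:closed}

The following is a variant of the measurable removal lemma in \cite[Section 2.1]{CSV}. We need it only for closed sets, which can be approximated from outside by boxes of equal measure.

\begin{lemma}\label{closed}
Let $V=V_0\times\cdots\times V_m$, where each $V_j$ is a closed subgroup of a finite-dimensional torus. For $i\in[m]$ let $B_i\subset V$ be a closed $i$-cylinder, and suppose that $\mu_V(\bigcap_i B_i)<\eta(m,\epsilon)$. Then there are closed $i$-cylinders $R_i$, $i\in[m]$, with $\mu_V(R_i)\leq\epsilon$ and $\bigcap_i B_i\subset\bigcup_i R_i$.
\end{lemma}

\begin{proof}
Identify $V_j$ with $\T^{d_j}\times F_j$, where $d_j\geq0$ and $F_j$ is a finite group. Let $\mathcal P_{j,n}$ be its partition into the sets $Q\times\{a\}$, with $Q$ a half-open dyadic cube of side $2^{-n}$ and $a\in F_j$. The finite product $\mathcal P_{0,n}\times\cdots\times\mathcal P_{m,n}$ indexes a partition of $V$ into boxes of equal measure.

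Let $B_{i,n}$ be the union of the boxes that meet $B_i$. This is an $i$-cylinder, and it decreases to $B_i$ as $n\to\infty$ because $B_i$ is closed. Hence $\mu_V(\bigcap_i B_{i,n})<\eta(m,\epsilon)$ for some $n$. Theorem \ref{HRL}, applied to the set of boxes, covers $\bigcap_i B_{i,n}$ by $i$-cylinders, $i\in[m]$, each a union of boxes of total measure at most $\epsilon$. Boxes have null boundary, so we may take the $R_i$ to be the closures of these cylinders.
\end{proof}

\section{An invariant cover of the solutions}\label{section:cover}

\subsection{Representing the system}
Let $K$ be a closed subgroup of a product $G_1\times\cdots\times G_m$ of compact abelian groups; for Theorem \ref{main} this will be $\ker_\T L\leq\T^m$. Put
\begin{equation}\label{classes}
V_0=K,\qquad V_i=\{x\in K:x_i=0\}\quad(i\in[m]),\qquad V=V_0\times\cdots\times V_m,
\end{equation}
and define a continuous homomorphism
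\[
\sigma:V\to K,\qquad \sigma\big(v^{(0)},\ldots,v^{(m)}\big)=v^{(0)}+\cdots+v^{(m)}.
\]
It is surjective since $V_0=K$. Write $\sigma_i(v)\in G_i$ for the $i$th coordinate of $\sigma(v)$. Let $W_i\leq V$ consist of those $v$ with $v^{(j)}=0$ for all $j\neq i$, so that the $i$-cylinders in $V$ are exactly the sets invariant under translation by $W_i$.

\begin{lemma}\label{kernel}
For each $i\in[m]$ we have $\ker\sigma_i=\ker\sigma+W_i$.
\end{lemma}

\begin{proof}
The map $\sigma_i$ vanishes on $\ker\sigma$, and it vanishes on $W_i$ by the definition of $V_i$. Conversely, if $\sigma_i(v)=0$ then $\sigma(v)\in V_i$, so there is $w\in W_i$ with $w^{(i)}=\sigma(v)$. Then $v-w\in\ker\sigma$.
\end{proof}

\subsection{Symmetrizing a cover}
The cylinders supplied by Lemma \ref{closed} are invariant under $W_i$. In view of Lemma \ref{kernel}, we want them to be invariant under $\ker\sigma$ as well. This is achieved by Szegedy's averaging argument \cite[Theorem 2]{Szegedy}, which was adapted to compact groups in \cite[Section 2.2]{CSV}.

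\begin{lemma}\label{average}
Let $N$ be a closed subgroup of a compact abelian group $V$, and let $R_1,\ldots,R_m\subset V$ be closed. Then there are closed sets $Z_1,\ldots,Z_m\subset V$ such that
\begin{enumerate}[\upshape(i)]
\item $\mu_V(Z_i)\leq m\,\mu_V(R_i)$;
\item $Z_i$ is invariant under $N$ and under every translation preserving $R_i$;
\item if $v+N\subset\bigcup_i R_i$, then $v\in\bigcup_i Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
f_i(v)=\mu_N\big(\{u\in N:v+u\in R_i\}\big),\qquad Z_i=\{v\in V:f_i(v)\geq 1/m\}.
\]
If $f_i(v)<t$, then by regularity there is a compact $P\subset N$ with $\mu_N(P)>1-t$ such that $v+P$ misses $R_i$. Then $f_i<t$ throughout $V\setminus(R_i-P)$, an open neighbourhood of $v$. Thus $f_i$ is upper semicontinuous and $Z_i$ is closed.

By Fubini's theorem $f_i$ has mean $\mu_V(R_i)$, so (i) is Markov's inequality. The translations in (ii) preserve $f_i$, and hence $Z_i$. Finally, the hypothesis of (iii) gives $\sum_i f_i(v)\geq1$, so $f_i(v)\geq1/m$ for some $i$.
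\end{proof}

\section{Proofs of the theorems}\label{section:proofs}

We use two consequences of the uniqueness of Haar measure. First, a continuous surjective homomorphism of compact groups is measure-preserving. Second, if $D$ is a Borel subset of a closed subgroup $H\leq G$, then $\mu_G(D)=\mu_G(H)\mu_H(D)\leq\mu_H(D)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\frac12\eta\big(m,\frac{\epsilon}{2m}\big)$, and form $V$ and $\sigma$ from $K=\ker_\T L$ as in \eqref{classes}. Choose compact sets $C_i\subset A_i$ with $\mu_\T(A_i\setminus C_i)\leq\epsilon/2$, and let $B_i=\sigma_i^{-1}(C_i)$. By Lemma \ref{kernel}, $B_i$ is a closed $i$-cylinder. Since $\sigma$ is measure-preserving,
\[
\mu_V\Big(\bigcap_i B_i\Big)=S_L(C_1,\ldots,C_m)\leq\delta<\eta\Big(m,\frac{\epsilon}{2m}\Big).
\]
Lemma \ref{closed} therefore covers $\bigcap_i B_i$ by closed $i$-cylinders $R_i$ of measure at most $\epsilon/(2m)$.

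Apply Lemma \ref{average} to these with $N=\ker\sigma$. The resulting closed set $Z_i$ has measure at most $\epsilon/2$ and is invariant under $\ker\sigma+W_i=\ker\sigma_i$. Hence the compact set $D_i=\sigma_i(Z_i)$ satisfies $\sigma_i^{-1}(D_i)=Z_i$, and so
\[
\mu_\T(D_i)\leq\mu_{\sigma_i(V)}(D_i)=\mu_V(Z_i)\leq\epsilon/2.
\]
Thus $E_i=(A_i\setminus C_i)\cup D_i$ has measure at most $\epsilon$.

Suppose that $x\in K$ has $x_i\in A_i\setminus E_i=C_i\setminus D_i$ for every $i$, and write $x=\sigma(v)$. Then $v+N\subset\bigcap_i B_i\subset\bigcup_i R_i$, so $v\in Z_i$ for some $i$. This gives $x_i=\sigma_i(v)\in D_i$, a contradiction.
\end{proof}

The only use of the circle in this proof was to meet the hypothesis on the groups $V_j$ in Lemma \ref{closed}. To obtain the general result we remove that hypothesis. (For non-metrizable groups, Fubini's theorem in Lemma \ref{average} is the version for Radon products \cite[Section 7.4]{Folland}, applied to the compact set $\{(v,u):v+u\in R_i\}$.)

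\begin{proof}[Proof of Theorem \ref{general}]
We show that Lemma \ref{closed} holds for arbitrary compact abelian groups $V_0,\ldots,V_m$. Choose an open set $U\supset\bigcap_i B_i$ with $\mu_V(U)<\eta(m,\epsilon)$. Consider all maps $q=q_0\times\cdots\times q_m$ in which $q_j$ is a continuous homomorphism from $V_j$ to a finite-dimensional torus. Their kernels form a downward directed family, with trivial intersection because characters separate points. By compactness, $\bigcap_q(B_i+\ker q)=B_i$ for each $i$. By compactness again, some $q$ satisfies
\[
q^{-1}\Big(\bigcap_i q(B_i)\Big)=\bigcap_i(B_i+\ker q)\subset U.
\]
The sets $q(B_i)$ are then closed $i$-cylinders in $q(V)=\prod_j q_j(V_j)$ whose intersection has measure less than $\eta(m,\epsilon)$. Apply Lemma \ref{closed} in $q(V)$ and take preimages under $q$ to get the required cylinders in $V$.

The proof of Theorem \ref{main} now applies to the given subgroup $K$, with $G_i$ in place of the $i$th copy of $\T$ and $\mu_K(K\cap\prod_i C_i)$ in place of $S_L(C_1,\ldots,C_m)$.
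\end{proof}

\begin{proof}[Proof of Corollary \ref{szem}]
If the inequality fails, apply Theorem \ref{general} with every $A_i=A$ and $\epsilon=\alpha/(2m)$. The sets $E_i$ have total measure at most $\alpha/2$, so some $a\in A$ lies in none of them. Then $(a,\ldots,a)\in K\cap\prod_i(A\setminus E_i)$, a contradiction.
\end{proof}

\section{Remarks}\label{section:remarks}

Two choices account for the brevity of the proof. The first is to let the vertex classes be subgroups of $K$. These may be disconnected or trivial, and may have different dimensions. None of this matters, because $\eta$ in Theorem \ref{HRL} does not depend on the sizes of the classes. Consequently $L$ needs no normal form, and degenerate systems need no separate treatment. The second is to approximate $A_i$ from inside by a compact set, and then $B_i$ from outside by boxes. Shrinking cannot increase $S_L$ and enlarging cannot lose a solution, so there is no telescoping estimate and no null set of solutions to remove at the end.

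Some deep combinatorial input is to be expected in any proof of Theorem \ref{main}, since the theorem implies Szemer\'edi's theorem. Indeed, let $m\geq3$, and suppose that $X\subset\Z/n\Z$ has density at least $\alpha$ and contains no non-constant $m$-term progression. The set $A=X/n+[0,\frac1{4n})\subset\T$ has measure at least $\alpha/4$. Let $L$ be the system $x_i-2x_{i+1}+x_{i+2}=0$, $i\in[m-2]$. Every solution in $A^m$ has all its coordinates in one of the intervals making up $A$, so $S_L(A,\ldots,A)\leq 1/n$. Corollary \ref{szem}, which in this case needs only Theorem \ref{main}, then bounds $n$ in terms of $m$ and $\alpha$. The representation in Section \ref{section:cover} can be seen as a coordinate-free relative of those used to derive Szemer\'edi-type theorems from removal lemmas by Ruzsa and Szemer\'edi \cite{RuzsaSz}, Frankl and R\"odl \cite{FR} and Solymosi \cite{Solymosi}. There too, the $i$th point of the configuration is a linear expression in which the $i$th variable does not appear.

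\end{document}
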